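\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\ww}{{\mathbf w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}
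\numberwithin{equation}{section}

\begin{document}
\title[Diophantine definability of arbitrary sets]{Diophantine Definability of Arbitrary Sets in Infinite Algebraic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shlapentokh and Videla showed that countably many countable subsets of a field $F$ become first-order definable in suitable transcendental extensions of $F$. We remove both countability assumptions and make the sets, as well as their complements, Diophantine. The extension can have any positive transcendence degree, and the number of sets and the number of extensions are the largest possible. When $F$ is a number field or a function field, we obtain the same conclusion in an algebraic extension of $F$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about an inverse problem of definability: some subsets of a field are given, and one looks for a larger field in which they are definable. We seek definitions of the most restrictive kind. A subset of $K^n$ is \emph{Diophantine} over a field $K$ if it is a projection of the set of solutions in $K$ of a finite system of polynomial equations with coefficients in $K$.

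The problem goes back to Ziegler \cite{Zi}, who constructed fields with prescribed definable subsets in order to prove that many finitely axiomatized theories of fields are undecidable. Shlapentokh and Videla \cite{SV} generalized his construction. They showed that countably many countable subsets of a field $F$ are first-order definable in infinitely many extensions of $F$ of prescribed transcendence degree. (The degree is required to be positive in the preprint, and greater than one in the published version.) Tyrrell \cite{Ty} adapted the construction to separably closed and henselian fields. In all three papers the definitions involve universal quantifiers, and the extension is transcendental. Our main result is the following.

\begin{introthm}\label{thm:1}
Let $F$ be an infinite field, let $\kappa\geq 1$ be a cardinal, and put $\lambda=\max(|F|,\kappa)$. Let $A_i\subseteq F^{n_i}$, $i\in\calI$, be arbitrary sets, with $|\calI|\leq\lambda$. Then there are $2^\lambda$ pairwise non-isomorphic fields $K$ with the following properties.
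\begin{enumerate}
\item $K$ is a regular extension of $F$ of transcendence degree $\kappa$, and is an infinite algebraic extension of a purely transcendental extension of $F$.
\item Every $A_i$ and every $K^{n_i}\setminus A_i$ is Diophantine over $K$. If $n_i=1$, one equation with two quantified variables suffices.
\item If $\calI$ is countable, these definitions use a single parameter $t$, and $t$ is first-order definable in $K$ without parameters. Hence so is every $A_i$.
\end{enumerate}
\end{introthm}

(For a finite field $F$ the sets $A_i$ are finite, and so are Diophantine in every extension.) For the fields of arithmetic interest we do not need transcendental elements at all.

\begin{introthm}\label{thm:2}
Let $F$ be a number field, or a finitely generated transcendental extension of an arbitrary field. Let $A_i\subseteq F^{n_i}$, $i\in\calI$, with $|\calI|\leq|F|$. Then $F$ has $2^{|F|}$ pairwise non-isomorphic algebraic extensions $K$ over which every $A_i$ and every $K^{n_i}\setminus A_i$ is Diophantine.
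\end{introthm}

\begin{remark}
These statements are sharp in the following respects.
\begin{enumerate}
\item A field $K$ as in Theorem \ref{thm:1} has cardinality $\lambda$. So it has only $\lambda$ definable sets, and there are at most $2^\lambda$ such fields up to isomorphism.
\item The Diophantine definitions need a parameter outside $F$. If $F$ is algebraically closed, it is existentially closed in $K$, and a subset of $F$ that is Diophantine over $K$ with parameters from $F$ is finite or cofinite in $F$.
\item Theorem \ref{thm:2} does not extend to all fields. It fails for $\Z\subset\C$. By \cite[Theorem 2]{Fe} it fails for $\Z\subset F$ whenever $F$ is a large field of characteristic zero.
\item One cannot take $K$ finitely generated over $F$. If $F$ is countable, only countably many subsets of $F$ are definable in such extensions.
\end{enumerate}
\end{remark}

The last point separates our results from the recent work on global fields, such as the Diophantine definition of $\Z$ in $\Q$ \cite{BB} and the results of \cite{PV} on global function fields. Over those fields every Diophantine set is computably enumerable.

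Both theorems come from a statement about subsets of the algebraic closure $\bar E$ of a field $E$.

\begin{introthm}\label{thm:3}
Let $E$ be a number field, or a one-variable function field that is regular over an infinite field $C$. Let $A_i\subseteq\bar E^{n_i}$, $i\in\calI$, with $|\calI|\leq|E|$. Then there are $2^{|E|}$ pairwise non-isomorphic infinite separable algebraic extensions $K$ of $E$, regular over $C$ in the function field case, such that every $A_i\cap K^{n_i}$ is Diophantine over $K$.
\end{introthm}

As in \cite{Zi} and \cite{SV}, the field $K$ is the union of a tower of radical extensions. We fix one Diophantine formula $\Phi(a,b)$ and show that any given pair can be added to the relation defined by $\Phi$ without adding any other pair. Extensions in which a curve acquires no new points were studied by Mazur and Rubin \cite{MR}, and were used to construct fields with unusual logical properties by Johnson and Ye \cite{JY}. Here some points must be created, and the difficulty is to control the others that may appear with them.

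Over function fields we do this by an elementary argument. It combines an inequality of Mason--Stothers type \cite{Ma} with a count of shared values in the style of Nevanlinna's five-value theorem. For uncountable fields we differentiate with respect to the constants. Over number fields we use local conditions, the finiteness theorems of Vojta \cite{Vo} and Levin \cite{Le}, and the elliptic curves of rank one of Koymans and Pagano \cite{KP}. The idea of recognizing a number from the prime divisors of related numbers is that of the Erd\H{o}s--Woods problem \cite{Wo}, and the use of denominators on curves of rank one follows Poonen \cite{Po}.

\section{Technical preliminaries}

We first record some standard Kummer theory.

\begin{lemma}\label{le:kummer}
Let $Q$ be a squarefree integer, and let $L$ be a field containing a primitive $Q$-th root of unity. For each prime $q\mid Q$ let $g_q\in L^*\setminus L^{*q}$. Then $N=L(\sqrt[q]{g_q}:q\mid Q)$ is cyclic of degree $Q$ over $L$, and $L^*\cap N^{*q}$ is generated by $g_q$ and $L^{*q}$.
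\end{lemma}

We will also use that an element which becomes a $q$-th power in an extension of degree prime to $q$ is already a $q$-th power, as one sees by taking norms.

\begin{definition}[Heights]
Let $L$ be a one-variable function field over any field of constants, and let $M/L$ be finite. We identify a prime of $M$ above a prime $\pp$ of $L$ with the valuation $v$ extending $\ord_\pp$. Its weight is $\mu(v)=e(v/\pp)\deg v/[M:L]$. The weights above $\pp$ add up to $\deg\pp$, and $\sum_v\mu(v)v(x)=0$ for $x\in M^*$. The height of $x\in M$ is
\[
h(x)=\sum_v\mu(v)\max(0,-v(x)).
\]
Conjugates over $L$ have equal heights, and $h(g(x))=h(x)\deg g$ for a rational function $g$ with constant coefficients. We say that $x$ and $x'$ \emph{meet} at $v$ if they have the same residue at $v$ or both have a pole at $v$.
\end{definition}

\begin{lemma}\label{le:meet}
If $x\neq x'$ are in $M$, the primes at which they meet have total weight at most $[M:L](h(x)+h(x'))$.
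\end{lemma}

\begin{proof}
The number $v(x-x')-\min(0,v(x))-\min(0,v(x'))$ is non-negative. Where $x$ and $x'$ meet it is positive, hence at least $1/[M:L]$. Its weighted sum is $h(x)+h(x')$.
\end{proof}

\begin{definition}[Bounded derivations]
A derivation $D$ of $L$, which need not vanish on the constants, is \emph{bounded} by an effective divisor $\Delta=\sum\Delta_\pp\pp$ if $\ord_\pp x\geq0$ implies $\ord_\pp Dx\geq-\Delta_\pp$. We also write $D$ for its extension to a separable algebraic extension of $L$.
\end{definition}

For example, if the constant field is algebraically closed and $t$ is a separating element, then $d/dt$ is bounded by the divisor of zeros of $dt$.

\begin{lemma}\label{le:abc}
Let $D$ be bounded by $\Delta$. Let $M/L$ be Galois, of degree not divisible by the characteristic, and unramified outside a finite set $B$ of primes of $L$. Let $f$ be a separable polynomial over the prime field with $\deg f\geq m\geq220$, and let $q\geq11$. If $x\in M$, $Dx\neq0$ and $f(x)\in M^{*q}$, then
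\[
\tfrac9{10}\,m\,h(x)\leq\deg\Delta+\deg B .
\]
\end{lemma}

\begin{proof}
For $v$ above $\pp$ put $\delta_v=\Delta_\pp+1$ if $\pp\in B$, and $\delta_v=\Delta_\pp$ otherwise. The extension is tame. So the completed valuation ring of $v$ is generated over that of $\pp$ by an element $\xi$ whose minimal polynomial $g$ satisfies $v(g'(\xi))=1-1/e(v/\pp)$. Differentiating $g(\xi)=0$, we see that $v(D\eta)\geq-\delta_v$ whenever $v(\eta)\geq0$.

Write $f(x)=y^q$. If $v(f(x))>0$, then $f'(x)$ is a unit at $v$, and $f'(x)Dx=qy^{q-1}Dy$ gives $v(Dx)\geq(1-1/q)v(f(x))-\delta_v$. If $v(x)<0$, then $Dx=-x^2D(1/x)$ gives $v(Dx)\geq2v(x)-\delta_v$. At the remaining primes $v(Dx)\geq-\delta_v$. Summing with weights, we get
\[
0\geq\bigl((1-1/q)\deg f-2\bigr)h(x)-\deg\Delta-\deg B .
\]
Finally, $\frac{10}{11}m-2\geq\frac9{10}m$.
\end{proof}

The remaining results of this section are used only for number fields. In the next three statements $L$ is a number field and $\nu$ is a positive integer.

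\begin{theorem}[Vojta {\cite[Corollary 0.3]{Vo}}]\label{thm:vojta}
Let $X$ be a smooth projective curve of genus $g$ over $L$, and let $x:X\to\mathbb P^1$ be a non-constant morphism with $g-1>(\nu-1)\deg x$. Then only finitely many $P\in X(\bar\Q)$ satisfy $[L(P):L]\leq\nu$ and $L(x(P))=L(P)$.
\end{theorem}

\begin{theorem}[a case of Levin {\cite[Theorem 1.3]{Le}}]\label{thm:levin}
Let $\rho\in L(X)$ have more than $2\nu$ distinct poles, and let $S$ be a finite set of primes of $L$. Then there are only finitely many $x\in\bar\Q$ of degree at most $\nu$ over $L$ such that $\rho(x)$ is integral outside $S$.
\end{theorem}

\begin{theorem}[a case of the main theorem of Koymans and Pagano \cite{KP}]\label{thm:KP}
Let $L$ be totally imaginary, and let $\phi=(X-\alpha_1)(X-\alpha_2)(X-\alpha_3)$ with distinct $\alpha_i\in O_L$. Suppose that whenever $\{i,j,l\}=\{1,2,3\}$ there are three non-associate prime elements of $O_L$, each congruent to $1$ modulo $8$ and of norm greater than $5$, which divide $\alpha_i-\alpha_j$ to an odd power and modulo which $\alpha_l-\alpha_i$ is a non-zero square. Then for some $d\in L^*$ the elliptic curve $dy^2=\phi(x)$ has rank one over $L$.
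\end{theorem}

\begin{lemma}\label{le:weil}
Let $Q$ be squarefree and $m\geq1$. Let $\F$ be a finite field containing a primitive $Q$-th root of unity, with $|\F|$ large enough in terms of $Q$ and $m$. Suppose that for some of the primes $q\mid Q$ we are given a separable polynomial $g_q\in\F[X]$ of degree $m$. Then there is $z\in\F$ such that, for each of these primes, $g_q(z)$ is not a $q$-th power.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\F^*$ of order $Q$. Let $0\leq e_q<q$, not all zero, and put $g=\prod g_q^{e_qQ/q}$. If $e_q\neq0$, the roots of $g_q$ occur in $g$ with multiplicity prime to $q$. So Weil's bound gives $\sum_z\chi(g(z))=O(|\F|^{1/2})$, with a constant depending only on $Q$ and $m$. By orthogonality, the tuple $(\chi(g_q(z))^{Q/q})_q$ takes every value in $\prod\mu_q$ when $|\F|$ is large.
\end{proof}

\section{Definability Construction over Function Fields}\label{sec:ff}

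In this section we define the formula $\Phi$ for a function field and show how to add one pair to it. We write $\Phi(M)$ for the relation defined by $\Phi$ in a field $M$.

\begin{notationassumption}
The following data are fixed throughout the section.
\begin{itemize}
\item $C$ is an infinite field of characteristic $p\geq0$ and cardinality $\lambda$, and $k$ is its algebraic closure. $E$ is a finite separable extension of $C(t)$, regular over $C$.
\item If $p>0$, then $\calN=\{1,p,p^2,\dots\}$ and $p_0=p$. If $p=0$, then $\calN=\{1\}$ and $p_0=2$.
\item $q_{ij}$, for $0\leq i\leq3$ and $1\leq j\leq3$, are distinct primes that are at least $11$ and do not divide $p_0(p_0^2-1)$. Their product is $Q$.
\item $m$ is an integer greater than $54Q$ and greater than twice the degree of the divisor of zeros of $dt$ in $Ek$, such that
\[
p_0(p_0^2-1)\prod_iq_{i1}\ \Big|\ m,\qquad\prod_iq_{i2}q_{i3}\ \Big|\ m+1 .
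\]
\item $f_1=X^m+X+1$, $f_2=X^{m+1}+1$ and $f_3=f_1+f_2$. Thus $q_{ij}\mid\deg f_j$.
\item $S_i(M)=\{x\in M:f_j(x)\in M^{*q_{ij}}\text{ for }j=1,2,3\}$.
\item An element of $\bar E$ \emph{has a pole over} $c\in C$ if it is not integral over the local ring of $k[t]$ at $t-c$. This happens for only finitely many $c$.
\end{itemize}
\end{notationassumption}

Given $a,b$, put
\begin{equation}\label{eq:shifts}
a_0=0,\qquad a_1=a,\qquad a_2=b,\qquad a_3=t+t^ma+t^{2m}b,
\end{equation}
and let $\Phi(a,b)$ be the formula
\begin{equation}\label{eq:Phi}
\exists x\,\exists y:\quad y^Q\prod_{i,j}f_j(x+a_i)^{Q/q_{ij}}=1 .
\end{equation}
Reading this equation modulo $q_{ij}$-th powers, we see that $\Phi(a,b)$ holds in $M$ if and only if there is $x$ with $x+a_i\in S_i(M)$ for $i=0,\dots,3$.

\begin{lemma}
The polynomials $f_1,f_2,f_3$ are separable and pairwise coprime.
\end{lemma}

\begin{proof}
They are monic, so it is enough to work in characteristic $p_0$. There $f_1'=1$, $f_2-Xf_2'=1$ and $f_3-(X+1)f_3'=1$. A common root $\xi$ of two of them is a root of all three, and so of $Xf_1-f_2=X^2+X-1$. Hence $\xi\in\F_{p_0^2}^*$ and $\xi^m=1$. Then $f_2(\xi)=0$ gives $\xi=-1$, which is not a root of $X^2+X-1$.
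\end{proof}

The next lemma describes what happens when one element is added to each $S_i$.

\begin{lemma}\label{le:core}
Let $L$ be a one-variable function field of characteristic $p$ containing the $Q$-th roots of unity, with a derivation $D$ bounded by $\Delta$. Let $H>0$ and $z_0,\dots,z_3\in L$. Assume that $\deg\Delta\leq H\leq h(z_i)\leq2H$ and that all zeros of each $f_j(z_i)$ are simple. Put
\begin{equation}\label{eq:N}
N=L\bigl(f_j(z_i)^{1/q_{ij}}:0\leq i\leq3,\ 1\leq j\leq3\bigr).
\end{equation}
If $x\in S_i(N)$ and $Dx\neq0$, then $x\in S_i(L)$ or $x=z_i$.
\end{lemma}

\begin{proof}
The extension $N/L$ is cyclic of degree $Q$. Since $q_{lj}\mid\deg f_j$, it ramifies only at the zeros of the $f_j(z_l)$, whose total degree is at most $8(3m+2)H$. By Lemma \ref{le:abc},
\[
h(x)\leq\frac{10}{9m}(24m+17)H\leq27H .
\]
Let $\sigma\in\operatorname{Gal}(N/L)$ have prime order $q_{lj}$. It lies in the inertia group of every zero of $f_j(z_l)$. So $x$ and $\sigma x$ meet at primes of total weight at least $mH>54QH$, and Lemma \ref{le:meet} gives $\sigma x=x$. These automorphisms generate the group, and therefore $x\in L$.

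Write $z=z_i$. By Lemma \ref{le:kummer}, $f_j(x)\in f_j(z)^{e_j}L^{*q_{ij}}$ with $0\leq e_j<q_{ij}$. If all $e_j$ vanish, then $x\in S_i(L)$. Assume that they do not. The poles of $f_j(x)$ have order divisible by $q_{ij}$, so
\begin{equation}\label{eq:share}
e_j\neq0\quad\Longrightarrow\quad\text{every zero of $f_j(z)$ is a zero of $f_j(x)$.}
\end{equation}
In particular $h(x)\geq h(z)\geq H$. If some $e_j$ were zero, Lemma \ref{le:abc} with $M=L$ would give $\frac9{10}mh(x)\leq H$, a contradiction. So all three $e_j$ are non-zero. The same lemma with $M=L(f_1(z)^{1/q_{i1}})$ gives $\frac9{10}mh(x)\leq(m+1)h(z)$, whence $h(x)\leq\frac32h(z)$.

Let $g=f_2/f_1$, a rational function of degree $m+1$. By \eqref{eq:share}, $g(x)$ and $g(z)$ meet at the zeros of $f_1(z)$, $f_2(z)$ and $f_3(z)$, where both take the values $\infty$, $0$ and $-1$ respectively. These zeros have total degree
\[
(3m+2)h(z)>\tfrac52(m+1)h(z)\geq h(g(x))+h(g(z)).
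\]
Hence $g(x)=g(z)$ by Lemma \ref{le:meet}, and $h(x)=h(z)$. Now \eqref{eq:share} shows that $f_1(x)$ and $f_1(z)$ have the same divisor of zeros. The divisor of poles of $g(x)$ is the sum of this divisor and the divisor of poles of $x$, and likewise for $z$. So $x$ and $z$ have the same poles.

Finally, $g(X)=X-r(X)$ with $r=(X^2+X-1)/f_1$. Thus $x-z=r(x)-r(z)$ vanishes at the common poles of $x$ and $z$. So $x-z$ has a zero and no pole, and $x=z$.
\end{proof}

\begin{definition}[Admissible fields]
For $E\subseteq L\subseteq\bar E$, let $\Pi(L)$ be the set of $c\in C$ over which some element of $\bigcup_iS_i(Lk)$ has a pole. We call $L$ \emph{admissible} if it is regular over $C$, separable over $E$, generated over $E$ by fewer than $\lambda$ elements, and satisfies $|\Pi(L)|<\lambda$ and $\Phi(L)=\Phi(Lk)$.
\end{definition}

Since $f_j(x^n)=f_j(x)^n$ for $n\in\calN$, an element $x$ of a field $M$ lies in $S_i(M)$ if and only if $x^n$ does. We show that the $z_i$ can be chosen so that their powers $z_i^n$ are the only new elements.

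\begin{lemma}\label{le:choice}
Let $L$ be admissible. Let $a_0,\dots,a_3\in L$ have no pole over $c\in C$. Then there are $\ell\geq1$ and $u\in C$ such that, for
\[
z_i=a_i+(t-c)^{-\ell}+u
\]
and $N$ as in \eqref{eq:N}, we have $[Nk:Lk]=Q$ and
\begin{equation}\label{eq:new}
S_i(Nk)=S_i(Lk)\cup\{z_i^n:n\in\calN\},\qquad i=0,\dots,3 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w_i=a_i+(t-c)^{-\ell}$. In any function field containing $t$ and $a_i$ we have $h(w_i)=h(a_i)+\ell h(t)$, and the ratio $h(a_i)/h(t)$ does not depend on the field. Take $\ell$ large and not divisible by $p$, so that $dw_i/dt\neq0$ and $\ell h(t)\leq h(w_i)\leq2\ell h(t)$. In \eqref{eq:new} only the inclusion $\subseteq$ needs proof.

\smallskip
\noindent\emph{Case 1: $C$ is countable.} Then $Lk$ is a function field over $k$. Let $D=d/dt$, let $\Delta$ be the divisor of zeros of $dt$ in $Lk$, and take $\ell$ so large that also $H=\ell h(t)\geq\deg\Delta$. Each $w_i$ has finitely many branch values. So we can choose $u\in C$ such that all $f_j(z_i)$ have simple zeros, and then $[Nk:Lk]=Q$. A constant element of $S_i(Nk)$ lies in $S_i(k)$. A non-constant one has the form $x^n$ with $n\in\calN$, $x\in S_i(Nk)$ and $Dx\neq0$. Now apply Lemma \ref{le:core}.

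\smallskip
\noindent\emph{Case 2: $C$ is uncountable.} There are an algebraically closed field $k_0\subset k$, with $c\in k_0$ and $|k_0|<\lambda$, and a separable algebraic extension $L_0$ of $k_0(t)$ containing the $a_i$, such that $Lk=L_0k$. Indeed, it suffices that $k_0(t)$ contain the coefficients of the minimal polynomials over $k(t)$ of the $a_i$ and of fewer than $\lambda$ generators of $L$. Choose $u\in C\setminus k_0$.

Let $L'$ be a finite extension of $k_0(t)$ containing the $a_i$. The zeros of $f_j(z_i)$ in $L'k$ form fibres of $w_i$ over points outside $k_0$. Their multiplicities therefore equal the inseparable degree of $L'/k_0(w_i)$. This degree lies in $\calN$, and is $1$ if $L'\subseteq L_0$. So $f_j(z_i)$ is not a $q_{ij}$-th power in $L'k$. In particular $[Nk:Lk]=Q$.

Let $x\in S_i(Nk)$, and write $y_{lj}$ for the radicals in \eqref{eq:N}. Then $x\in S_i(N_1)$ for a field $N_1=L_1k_1(y_{lj}:l,j)$, where $L_1\subseteq L_0$ is finite over $k_0(t)$ and contains the $a_l$, and $k_1\subseteq k$ is finitely generated over $k_0(u)$. By the preceding paragraph, $[N_1L':N_1]=[L':L_1]$ for every finite $L'/L_1$. So $L_1$ is algebraically closed in $N_1$. If $x$ is algebraic over $L_1$, it follows that $x\in S_i(L_1)$.

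Suppose that $x$ is transcendental over $L_1$. There is a largest $r\in\calN$ with $x\in L_1N_1^r$, because $L_1N_1^r\subseteq(\bar L_1N_1)^r$ and $\bar L_1N_1$ is finitely generated over $\bar L_1$. Put
\[
k_2=k_1^r,\qquad L_2=L_1k_2,\qquad N_2=L_1N_1^r,
\]
and let $n\in\calN$ be least with $u^n\in k_2$. Then $z_l^n\in L_2$. As $r/n$ is prime to $Q$, the field $N_2$ is generated over $L_2$ by the elements $y_{lj}^n$, which are $q_{lj}$-th roots of the $f_j(z_l^n)$. Also $x\in S_i(N_2)$, since $N_1/N_2$ is purely inseparable.

We check the hypotheses of Lemma \ref{le:core} for the function field $L_2/k_2$ and the elements $z_l^n$. A derivation of $k_2$ over $k_0$ extends to a derivation of $L_2$ vanishing on $L_1$. This extension is bounded by the zero divisor, since each valuation ring of $L_2/k_2$ is a localization of $O\otimes_{k_0}k_2$, with $O$ the coordinate ring of a smooth affine model of $L_1$. By the choice of $r$, or by transcendence if $p=0$, we have $dx\neq0$ in
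\[
\Omega_{N_2/L_1}=N_2\otimes_{k_2}\Omega_{k_2/k_0}.
\]
So one of these derivations $D$ has $Dx\neq0$.

If $n=1$, we have already seen that the zeros of $f_j(z_l^n)$ are simple. If $n>1$, then $u^n\notin k_2^p$, so one of these derivations $D'$ has $D'(u^n)=1$. Then $D'(f_j(z_l^n))=f_j'(z_l^n)$ is a unit at each zero of $f_j(z_l^n)$, and again the zeros are simple. Lemma \ref{le:core} with $H=n\ell h(t)$ now gives $x\in S_i(L_2)$ or $x=z_i^n$.
\end{proof}

The pole over $c$ lets us determine the linear relations involving the new elements.

\begin{lemma}\label{le:linear}
In the situation of Lemma \ref{le:choice}, assume that $c\notin\Pi(L)$. Let $v$ be a valuation of $\bar E$, trivial on $k$, with $v(t-c)=1$. Let $J\subseteq\{0,1,2,3\}$ with $|J|\geq2$, and let $\gamma_i\in\bar E$, $i\in J$, be such that the sum of the $\gamma_i$ over each non-empty proper subset of $J$ is a unit at $v$. Let $x_i\in S_i(Nk)$, $i\in J$, with $x_i\notin S_i(Lk)$ for at least one $i$. If $v(\sum\gamma_ix_i)\geq0$, then there is $n\in\calN$ with $x_i=z_i^n$ for all $i\in J$.
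\end{lemma}

\begin{proof}
By \eqref{eq:new} there is a largest $n\in\calN$ for which $J'=\{i\in J:x_i=z_i^n\}$ is non-empty. For $i\in J'$ the element $x_i-(t-c)^{-\ell n}$ is integral at $v$. For $i\in J\setminus J'$ we have $v(x_i)>-\ell n$. If $J'\neq J$, it follows that $v(\sum\gamma_ix_i)=-\ell n<0$.
\end{proof}

\begin{proposition}\label{prop:ff}
The field $E_0=E$ is admissible, and $\Phi(E_0)=\emptyset$. If $L$ is admissible and $a,b\in L$, then $L$ has a proper finite admissible extension $N$ such that $\Pi(N)\setminus\Pi(L)$ is finite and
\[
\Phi(N)=\Phi(L)\cup\{(a,b)\}.
\]
\end{proposition}

\begin{proof}
Put $(\gamma_0,\dots,\gamma_3)=(1-t^m-t^{2m},\,t^m,\,t^{2m},\,-1)$. By \eqref{eq:shifts}, $\Phi(M)$ consists of the pairs $(x_1-x_0,x_2-x_0)$ with $x_i\in S_i(M)$ and
\begin{equation}\label{eq:link}
\gamma_0x_0+\gamma_1x_1+\gamma_2x_2+\gamma_3x_3=-t .
\end{equation}
If $S_i(Ek)$ had a non-constant element, it would have one with $dx/dt\neq0$. This is impossible by Lemma \ref{le:abc} and the choice of $m$. Since \eqref{eq:link} has no constant solution, the first assertion follows.

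For the second, define the $a_i$ by \eqref{eq:shifts}. Every non-empty proper subsum of the $\gamma_i$ is a non-zero polynomial in $t$. Choose $c\in C\setminus\Pi(L)$ that is not a root of any of these polynomials and over which no $a_i$ has a pole. Let $z_i$ and $N$ be given by Lemma \ref{le:choice}. Since $[Nk:Lk]=Q=[N:L]$, the field $N$ is regular over $C$. By \eqref{eq:new}, $\Pi(N)\setminus\Pi(L)$ is finite and contains $c$. The elements $z_i$ show that $(a,b)\in\Phi(N)$.

Consider a solution of \eqref{eq:link} with $x_i\in S_i(Nk)$, where some $x_i$ is not in $S_i(Lk)$. By Lemma \ref{le:linear}, $x_i=z_i^n$ for all $i$. If $n>1$, then the left side of \eqref{eq:link} is a $p$-th power in $Nk$, because $p\mid m$. This is impossible, since $Nk/k(t)$ is separable. So $n=1$ and the solution gives the pair $(a,b)$. Hence $\Phi(Nk)=\Phi(L)\cup\{(a,b)\}=\Phi(N)$.
\end{proof}

\section{Definability Construction over Number Fields}\label{sec:nf}

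Over a number field we have no analogue of Lemma \ref{le:abc}, and we cannot list the points created by a radical extension. We work instead with two Diophantine sets $\Theta$ and $\Theta'$ that are finite over every number field. We enlarge them in turn and control only their intersection. The letters $Q$, $m$ and $\Phi$, and the word ``admissible'', get new meanings.

\begin{notationassumption}
Let $E$ be a number field.
\begin{itemize}
\item $q_0,\dots,q_{58},q_0',\dots,q_{58}'$ are distinct odd primes with product $Q$. Put $m=4Q$ and $E_0=E(\mu_Q)$.
\item $\varpi_1,\dots,\varpi_9$ are non-associate prime elements of $O_{E_0}$ congruent to $1$ modulo $8$. Their residue characteristics exceed $m$ and the bound in Lemma \ref{le:weil}. They exist because the trivial ray class modulo $8$ contains infinitely many primes. Put $\varpi=\varpi_1\cdots\varpi_9$.
\item A prime of a number field is \emph{large} if its residue characteristic exceeds those of all the $\varpi_i$.
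\item $\phi$ is a cubic over $E_0$ satisfying the hypothesis of Theorem \ref{thm:KP} with these nine primes. It exists by the Chinese Remainder Theorem.
\item A finite extension $L$ of $E_0$ is \emph{admissible} if every $\varpi_i$ remains prime in $O_L$. Theorem \ref{thm:KP} then applies to $\phi$ over $L$.
\item $\rho=(X^m+\varpi)/(X^m-\varpi)$. If $x$ lies in an admissible field, then $\rho(x)$ is a unit at every $\varpi_i$.
\item $\ww=(a,b,d,s,y,r_1,r_2,\pi,u_1,\dots,u_7)$ is a tuple of $15$ variables, and
\[
(G_1,\dots,G_7)=\Bigl(r_1^2-d,\ \ r_2^2-\varpi d,\ \ \pi,\ \ \frac1{\pi s},\ \ s,\ \ \frac1{s-a},\ \ \frac1{s-b}\Bigr).
\]
\item $P_1,\dots,P_{29}$ are the following functions of $\ww$: the values of $\rho$ at the $15$ coordinates, the seven $u_j$, and the seven quotients $(u_j-G_j)/(u_j+G_j)$.
\item $V$ is the variety of those $\ww$ for which $d\neq0$, $dy^2=\phi(s)$, and all $G_j$ and $P_j$ are defined and non-zero.
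\end{itemize}
\end{notationassumption}

\begin{definition}[Shadows]
Let $L$ be admissible and $\ww\in V(L)$. A point $\ww'\in V(\bar\Q)$ is a \emph{shadow} of $\ww$ if, for every large prime $\pp$ of $L$, every prime $\mathfrak P$ of $L(\ww')$ above it, and every $j$,
\begin{equation}\label{eq:shadow}
\begin{aligned}
\ord_\pp P_j(\ww)\geq0\ &\Longrightarrow\ \ord_{\mathfrak P}P_j(\ww')\geq0,\\
\ord_\pp P_j(\ww)=1\ &\Longrightarrow\ \ord_{\mathfrak P}P_j(\ww')>0 .
\end{aligned}
\end{equation}
We call $\ww$ \emph{good} if every $P_j(\ww)$ is a unit at every $\varpi_i$.
\end{definition}

Since $\rho$ has $4Q$ poles, Theorem \ref{thm:levin} shows that $\ww$ has only finitely many shadows of degree at most $Q$ over $L$.

\begin{lemma}\label{le:rigid}
Let $L$ be admissible and $a,b\in L$. There is a good point $\ww\in V(L)$ with first coordinates $(a,b)$ such that all its shadows in $V(L)$ have first coordinates $(a,b)$. Its coordinate $s$ can be chosen outside any given finite set.
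\end{lemma}

\begin{proof}
We first show that, once the first eight coordinates $\xi$ of $\ww$ are chosen, the $u_j$ can be chosen so that $\ww$ is good and its shadows in $V(L)$ also satisfy \eqref{eq:shadow} with the $G_j$ in place of the $P_j$. By Theorem \ref{thm:levin}, the first eight coordinates $\xi'$ of such a shadow lie in a finite set $\Xi\ni\xi$ that does not depend on the $u_j$. We may assume that the $G_j$ are defined and non-zero on $\Xi$. Let $T$ be the finite set of large primes at which some $G_j(\xi')$, $\xi'\in\Xi$, is not a unit. By weak approximation choose $u_j$ so that $\ord_\pp(u_j/G_j(\xi)-1)=1$ for $\pp\in T$, and so that at each $\varpi_i$ it is a unit not congruent to $\pm G_j(\xi)$.

Then $\ww$ is good. At $\pp\in T$ the quotient $(u_j-G_j)/(u_j+G_j)$ has a simple zero, so its value at a shadow vanishes at $\pp$. Thus $\ord_\pp G_j(\xi')=\ord_\pp u_j'$, and also $\ord_\pp G_j(\xi)=\ord_\pp u_j$. So \eqref{eq:shadow} passes from $u_j$ to $G_j$. At large primes outside $T$ both values of $G_j$ are units.

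It remains to choose $\xi$. Below, primed letters denote the coordinates of a shadow in $V(L)$.

\smallskip
\noindent\emph{Choice of $d,r_1,r_2$.} Take $d$ such that $\calE:dy^2=\phi(x)$ has rank one over $L$. Let $\Sigma$ be the set of $x\in L$ such that each large pole of $\rho(x)$ is a pole of $\rho(a)$, $\rho(b)$ or $\rho(d)$. It is finite, and it contains $a,b,d,a',b',d'$.

For each $x\in\Sigma$ that is not a square in $L(\sqrt d)$, use Chebotarev's theorem to find a large prime at which $d$ and $x$ are units, $d$ is a square and $x$ is not. Choose $r_1$ so that $r_1^2-d$ is non-zero and has a simple zero at each of these primes. Then $r_1'^2-d'$ vanishes at each of them, so $d'$ is a square in $L(\sqrt d)$. Choose $r_2$ in the same way so that $\varpi d'$ must be a square in $L(\sqrt{\varpi d})$. The class of $d'$ in $L^*/L^{*2}$ then lies in both $\{1,d\}$ and $\{\varpi,d\}$. As $\varpi$ is not a square, $d'\in dL^{*2}$. So $s'$ is the $x$-coordinate of a point of $\calE(L)$.

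\smallskip
\noindent\emph{Choice of $s,y,\pi$.} Let $S$ be the finite set of primes that are not large, or are ramified over $\Q$, or at which $d$ or the discriminant of $\phi$ is not a unit. For $\pp\notin S$ the kernel of reduction in $\calE(L)$ has finite index and is torsion-free, and its non-zero points $R$ satisfy
\begin{equation}\label{eq:formal}
\ord_\pp x(nR)=\ord_\pp x(R)-2\ord_\pp n,\qquad n\neq0
\end{equation}
(see \cite[Theorem IV.6.4]{Si}). So this kernel is infinite cyclic. Let $R_\pp$ be a generator. A non-zero point lies in only finitely many kernels, so the canonical height $\hat h(R_\pp)$ tends to infinity with the norm of $\pp$.

For $R\neq0$ put $\delta(R)=\sum_{\qq\notin S}\max(0,-\ord_\qq x(R))\log\mathbf N\qq$. By Siegel's theorem \cite[Theorem IX.3.1]{Si}, with $\hat h$ suitably normalized, $\delta(R)/\hat h(R)\to1$ as $\hat h(R)\to\infty$. Suppose that $\hat h(R)$ is large, $n\neq0$, and every pole of $x(nR)$ outside $S$ is a pole of $x(R)$. Then \eqref{eq:formal} gives
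\[
\tfrac12n^2\hat h(R)\leq\delta(nR)\leq\delta(R)+2[L:\Q]\log|n|\leq\tfrac32\hat h(R)+2[L:\Q]\log|n| ,
\]
which forces $n=\pm1$ if $\hat h(R)$ is large enough.

Take $\pp\notin S$ of sufficiently large norm, let $(s,y)=R_\pp$, and take $\pi$ with $\ord_\pp\pi=1$. Then $s$ avoids $0,a,b$ and the given finite set. By \eqref{eq:shadow} for $G_3$ and $G_4$, the element $s'$ has a pole at $\pp$. So $s'=x(nR_\pp)$ for some $n\neq0$. By \eqref{eq:shadow} for $G_5$ we get $n=\pm1$, that is, $s'=s$.

Finally, let $\alpha\neq\beta$ be in $\Sigma$. Apply Siegel's theorem to the function $1/(x-\beta)$ on $\calE$. If the norm of $\pp$ is large enough, it shows that $s-\beta$ has a zero outside $S$ at which $\alpha-\beta$ is a unit. At this prime $1/(s-\alpha)$ is integral and $1/(s-\beta)$ is not. We may assume this for all such pairs $\alpha,\beta$. Then \eqref{eq:shadow} for $G_6$ and $G_7$ gives $a'=a$ and $b'=b$.
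\end{proof}

We now define the two sets. For $1\leq j\leq29$ put
\[
H_0(z,\ww)=z^m-1,\quad H_j(z,\ww)=(z+P_j(\ww))^m-1,\quad H_{29+j}(z,\ww)=P_j(\ww)(z^m-2).
\]
Let $\Theta(M)$ be the set of $\ww\in V(M)$ for which there is $z\in M$, called a \emph{witness}, with $H_i(z,\ww)\in M^{*q_i}$ for $i=0,\dots,58$. Define $\Theta'(M)$ in the same way with the primes $q_i'$.

Let $L$ be admissible. If $g\in L[X]$ is separable of degree $m$ and $q\mid Q$ is prime, the curve $y^q=g(x)$ has genus $(q-1)(2Q-1)>q(Q-1)+1$. By Theorem \ref{thm:vojta} the set
\[
Z(g,q)=\{x\in\bar\Q:[L(x):L]\leq Q,\ g(x)\in L(x)^{*q}\}
\]
is finite. Let $Y$ be the set of pairs $(z,\ww)\in\bar\Q\times V(\bar\Q)$ such that $z$ and all $z+P_j(\ww)$ lie in $\bigcup_{q\mid Q}Z(X^m-1,q)$. The $P_j$ determine $\ww$ up to finitely many choices, so $Y$ is finite. In particular $\Theta(L)$ and $\Theta'(L)$ are finite.

\begin{lemma}\label{le:select}
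Let $L$ be admissible, let $\ww\in V(L)$ be good, and let $W\subset V(L)$ and $Z_0\subset\bar\Q$ be finite. There is an admissible extension $N/L$ of degree $q_0\cdots q_{58}$ with the following properties.
\begin{enumerate}
\item $\ww\in\Theta(N)$, $\Theta'(N)=\Theta'(L)$, and $N\cap Z_0\subseteq L$.
\item If $\ww'\in W$ lies in $\Theta(N)\setminus\Theta(L)$, then for all large primes $\pp$ of $L$ and all $j$,
\begin{equation}\label{eq:select}
\begin{aligned}
\ord_\pp P_j(\ww)\geq0\ &\Longrightarrow\ \ord_\pp P_j(\ww')\geq0,\\
q_{29+j}\nmid\ord_\pp P_j(\ww)\ &\Longrightarrow\ \ord_\pp P_j(\ww')\neq0 .
\end{aligned}
\end{equation}
\end{enumerate}
The same holds with $(\Theta,q_i)$ and $(\Theta',q_i')$ interchanged.
\end{lemma}

\begin{proof}
Let $Y'$ be the finite set of pairs $(z',\ww')$ with $\ww'\in W$ and $z'\in Z(H_i(X,\ww'),q_i)$ for some $i$. Let $M/L$ be a finite extension containing $Z_0$, the coordinates of all pairs in $Y\cup Y'$, and all $Q$-th roots of the values of the $H_i$ at these pairs. For each $\ww'\in W$ that violates \eqref{eq:select}, pick a large prime at which it does so. Call the set of these primes $T$. By Lemma \ref{le:weil} and weak approximation there is $z\in L$ satisfying the following conditions.
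\begin{enumerate}
\item[(a)] At each $\varpi_l$, the element $z$ is integral and no $H_i(z,\ww)$ is a $q_i$-th power in the residue field. Here we use that $\ww$ is good.
\item[(b)] At each $\pp\in T$, the element $z$ is integral, and $H_j(z,\ww)$ is not a $q_j$-th power in the residue field for $j=0$ and for all $1\leq j\leq29$ with $\ord_\pp P_j(\ww)\geq0$.
\item[(c)] For each $i$ we have $\ord_{\qq_i}H_i(z,\ww)=1$. Here the $\qq_i$ are distinct large primes outside $T$, unramified in $M$, such that $H_i(X,\ww)$ has integral coefficients and a simple root modulo $\qq_i$.
\end{enumerate}
Let $N=L(H_i(z,\ww)^{1/q_i}:0\leq i\leq58)$. It is cyclic of the required degree, and $\ww\in\Theta(N)$. By (a) the $\varpi_l$ are inert, so $N$ is admissible. By (c) every subfield of $N$ properly containing $L$ ramifies at some $\qq_i$, so $N\cap M=L$. Hence $N\cap Z_0\subseteq L$. It also follows that if $(z',\ww')\in Y\cup Y'$ and $z'$ is a witness for $\ww'$ over $N$, then it is a witness over $L$.

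Let $z'$ be a witness for $\ww'\in\Theta'(N)$. Since $[N:L]$ is prime to every $q_j'$, we have $(z',\ww')\in Y$, and so $\ww'\in\Theta'(L)$. This proves (1).

Now let $\ww'$ be as in (2), with witness $z'\in N$. Then $(z',\ww')\notin Y'$, so no $H_i(z',\ww')$ is a $q_i$-th power in $L(z')$. Therefore every $q_i$ divides $[N:L(z')]$, and $z'\in L$. By Lemma \ref{le:kummer},
\begin{equation}\label{eq:classes}
H_i(z',\ww')\in H_i(z,\ww)^{e_i}L^{*q_i},\qquad0<e_i<q_i .
\end{equation}
It is enough to verify \eqref{eq:select} at each $\pp\in T$. By Hensel's lemma, $x^m-1$ is a $Q$-th power in $L_\pp$ if $\ord_\pp x<0$ or $\ord_\pp(x^m-2)>0$. So (b) and \eqref{eq:classes} for $i=0$ show that $z'$ is integral and that $z^m-2$ and $z'^m-2$ are units at $\pp$. If $P_j(\ww)$ is integral, the same argument with $i=j$ shows that $z'+P_j(\ww')$ is integral, and hence so is $P_j(\ww')$. Finally, \eqref{eq:classes} for $i=29+j$ gives
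\[
\ord_\pp P_j(\ww')\equiv e_i\ord_\pp P_j(\ww)\pmod{q_i},
\]
which yields the second implication.
\end{proof}

Put $U(M)=\Theta(M)\cap\Theta'(M)$, and let $\Sigma_0$ be the finite set of $s$-coordinates of points of $U(E_0)$. Let $\Phi(a,b)$ say that $(a,b)$ are the first coordinates of a point of $U$ with $s\notin\Sigma_0$. Inequations can be replaced by equations for inverses, so $\Phi$ is a Diophantine formula with coefficients in $E_0$.

\begin{proposition}\label{prop:nf}
The field $E_0$ is admissible, and $\Phi(E_0)=\emptyset$. If $L$ is admissible and $a,b\in L$, then $L$ has a proper finite admissible extension $N'$ with $\Phi(N')=\Phi(L)\cup\{(a,b)\}$.
\end{proposition}

\begin{proof}
The first assertion holds by definition. Take $\ww$ from Lemma \ref{le:rigid}, with $s\notin\Sigma_0$. Apply Lemma \ref{le:select} with $W=\Theta'(L)$, taking for $Z_0$ the set of coordinates of the shadows of $\ww$ of degree at most $Q$ over $L$. We obtain a field $N$, and every shadow of $\ww$ in $V(N)$ lies in $V(L)$. A point of $U(N)\setminus U(L)$ lies in $W$ and in $\Theta(N)\setminus\Theta(L)$. By \eqref{eq:select} it is a shadow of $\ww$.

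Next apply the lemma over $N$ to the same point $\ww$, with the roles interchanged and with $W=\Theta(N)$. We obtain a field $N'$ with $\Theta(N')=\Theta(N)$ and $\ww\in U(N')$. A point of $U(N')\setminus U(N)$ lies in $V(N)$ and satisfies \eqref{eq:select} over $N$, with the primes $q_i'$. The ramification indices of $N/L$ are prime to the $q_i'$, so this point is also a shadow of $\ww\in V(L)$.

Thus every point of $U(N')\setminus U(L)$ is a shadow of $\ww$ in $V(L)$. By Lemma \ref{le:rigid} its first coordinates are $(a,b)$.
\end{proof}

\section{Properties of $K$}

We now build the field and prove the theorems of the introduction. Let $E$ and the $A_i$ be as in Theorem \ref{thm:3}, and put $\lambda=|E|$. Take $E_0$ and $\Phi$ from Section \ref{sec:ff} or Section \ref{sec:nf}. Put $\omega=t$ in the first case and $\omega=2$ in the second.

\begin{construction}
The group $E^*/\langle\omega\rangle$ has cardinality $\lambda$. So we can choose distinct elements $g_i\in E^*$, $i\in\calI$, and elements $e(i,\mathbf a)\in E^*$, $\mathbf a\in A_i$, such that the cosets $e(i,\mathbf a)\langle\omega\rangle$ are distinct and contain none of the $g_i$. If $\calI$ is countable, we take the $g_i$ to be positive powers of $\omega$. Let $R\subseteq\bar E^2$ consist of the following pairs:
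\begin{itemize}
\item $(0,b)$, for all $b\in\bar E$;
\item $(g_i,a)$, for $n_i=1$ and $a\in A_i$;
\item $(g_i,e)$ and $(\omega^le,a_l)$, $1\leq l\leq n_i$, for $n_i>1$, $\mathbf a=(a_1,\dots,a_{n_i})\in A_i$ and $e=e(i,\mathbf a)$.
\end{itemize}
List $R$ as $(r_\alpha)_{\alpha<\lambda}$, with each pair occurring cofinally often. If $r_\alpha\in E_\alpha^2$, obtain $E_{\alpha+1}$ by applying Proposition \ref{prop:ff} or \ref{prop:nf} to this pair. Otherwise put $E_{\alpha+1}=E_\alpha$. Take unions at limit ordinals, and let $K=\bigcup_{\alpha<\lambda}E_\alpha$.

Limit ordinals $\alpha<\lambda$ occur only for uncountable function fields. At such a stage $E_\alpha$ is admissible, because existential formulas commute with unions of chains, and the number of generators and the size of $\Pi(E_\alpha)$ are at most $|\alpha|$.
\end{construction}

\begin{theorem}\label{thm:properties}
The field $K$ is an infinite separable algebraic extension of $E$, regular over $C$ in the function field case. Moreover:
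\begin{enumerate}
\item $\Phi(K)=R\cap K^2$.
\item Every $A_i\cap K^{n_i}$ is Diophantine over $K$.
\item In the function field case, $t$ is definable in $K$ without parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
Only pairs from $R$ are added to $\Phi$, and each pair in $R\cap K^2$ is eventually added. This proves (1). Infinitely many steps are proper extensions, and every $E_\alpha$ is admissible, which gives the first sentence.

If $n_i=1$, the set in (2) is defined by $\Phi(g_i,a)$. If $n_i>1$, it is defined by
\[
\exists e:\ \Phi(g_i,e)\land\Phi(\omega e,a_1)\land\dots\land\Phi(\omega^{n_i}e,a_{n_i}).
\]

For (3), let $\Phi_\tau$ be the formula \eqref{eq:Phi} with a variable $\tau$ in place of $t$. We show that $t$ is the only $\tau\in K$ satisfying
\[
\tau(\tau^{2m}-1)\neq0\ \land\ \forall b\ \Phi_\tau(0,b).
\]
It does satisfy this, by (1). Let $\tau$ be any solution, and put $\theta=\tau^{2m}$. The constants $c=c_\alpha$ used at the various steps are distinct. So there is $\beta<\lambda$ such that none of $\tau$, $1/\tau$ and $1/(1-\theta)$ has a pole over any $c_\alpha$ with $\alpha\geq\beta$. Take $c\in C\setminus\Pi(E_\beta)$ and $b=1/(t-c)$. There are $x_i\in S_i(K)$ with
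\[
x_2-x_0=b,\qquad x_0-x_1=0,\qquad(1-\theta)x_0+\theta x_2-x_3=-\tau .
\]
By the first equation, some $x_i$ is not in $S_i(E_\beta k)$. So there is a step $\alpha\geq\beta$ such that $x_i\in S_i(E_{\alpha+1}k)$ for all $i$, while $x_i\notin S_i(E_\alpha k)$ for some $i$.

Let $z_0,\dots,z_3$ be the elements used at that step. Lemma \ref{le:linear} applies to at least one of the last two equations and gives $x_0=z_0^n\notin S_0(E_\alpha k)$. It therefore applies to both, and $x_i=z_i^n$ for all $i$. Since $b=(z_2-z_0)^n$ and $db/dt\neq0$, we have $n=1$. So the pair added at step $\alpha$ was $(0,b)$, and
\[
\tau+\theta b=z_3-z_0=t+t^{2m}b .
\]
This holds for two different values of $b$, and hence $\tau=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
It remains to count the fields. We may add any linear order on the set $E$ to the family $(A_i)$. There are $2^\lambda$ isomorphism types of linear orders of cardinality $\lambda$, and a field of cardinality $\lambda$ defines at most $\lambda$ of them. So the resulting fields fall into $2^\lambda$ isomorphism classes.
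\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write the purely transcendental extension of $F$ of transcendence degree $\kappa$ as $E=C(t)$, with $C$ purely transcendental over $F$. Apply Theorem \ref{thm:3} to the sets $A_i$ and $\bar E^{n_i}\setminus A_i$. Each resulting field is regular over $C$, and hence over $F$. The statements on quantifiers and parameters follow from \eqref{eq:Phi}, the choice of the $g_i$, and Theorem \ref{thm:properties}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $F$ is a number field, let $E=F$. Otherwise $F$ is finitely generated of transcendence degree one over some subfield. Let $C$ be the algebraic closure of that subfield, and let $E=FC$. In both cases $E$ is algebraic over $F$ and $|E|=|F|$. Apply Theorem \ref{thm:3} to the sets $A_i$ and $\bar E^{n_i}\setminus A_i$.
\end{proof}

\section{Undecidability of Existential Theories}

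Since the definitions are Diophantine, undecidability already appears at the level of Hilbert's Tenth Problem.

\begin{corollary}
Let $X$ be any set of positive integers. The fields $K$ in Theorem \ref{thm:3} can be chosen so that $X$ is many-one reducible to the problem of solvability in $K$ of systems of polynomial equations with coefficients in a fixed finitely generated subring of $K$.
\end{corollary}

\begin{proof}
Add the set $\{\omega^n:n\in X\}$ to the family.
\end{proof}

We end with two instances of Theorem \ref{thm:3}.

\begin{example}
There is an infinite algebraic extension $K$ of $\Q$ over which $\Z$, $\Q$, the ring of integers of $K$, all arithmetical subsets of $\Z$, and the complements in $K$ of all these sets are Diophantine.
\end{example}

\begin{example}
There is an algebraic extension of $\C(t)$ over which $\C[t]$, $\C(t)$ and all Borel subsets of $\C$, including $\Z$ and $\R$, are Diophantine. By contrast, Koll\'ar \cite{Ko} showed that $\C[t]$ is not Diophantine over $\C(t)$.
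\end{example}

\section{Some Open Questions}

The construction leaves the following questions unanswered.
\begin{enumerate}
\item For subsets of $F$, can the two quantified variables in Theorem \ref{thm:1} be reduced to one?
\item We prescribe sets that are to be definable, but we do not prevent other subsets of $F$ from becoming definable. Which expansions of the field $F$ occur as the full structure induced on $F$ by an extension in which $F$ is definable?
\item The applications to finitely axiomatized theories in \cite{Zi}, \cite{SV} and \cite{Ty} use fields that have no proper extensions of small degree inside a given ambient field. Our construction does not provide this property. Is it compatible with Diophantine definitions?
\end{enumerate}

\end{document}
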